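\documentclass{llncs}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,algorithm,algpseudocode,xspace}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\renewcommand*\vec[1]{\boldsymbol{#1}}
\newcommand*\ksmt{\texttt{ksmt}\xspace}
\newcommand*\SAT{\textsf{sat}\xspace}
\newcommand*\UNSAT{\textsf{unsat}\xspace}
\newcommand*\Lin{\mathcal L}
\newcommand*\NLin{\mathcal N}
\newcommand*\dom{\operatorname{dom}}
\newcommand\Fsat[1][]{\ensuremath{(F^{\mathit{sat}}_{#1})}}
\newcommand\Funsat{\ensuremath{(F^{\mathit{unsat}})}}

\title{A short proof of $\delta$-completeness for the \ksmt calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Brauße, Korovin, Korovina and Müller showed that the \ksmt calculus is a $\delta$-complete decision procedure for bounded non-linear constraints over computable real functions. We give an elementary proof that covers both their full-box and their local linearisations. It replaces the topology of spaces of names by a count: a point of $\mathbb R^d$ has at most $2^d$ names obtained by dyadic rounding. We also correct the centre of the local linearisations, which can otherwise exclude solutions.
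\end{abstract}

\section{Introduction}

Non-linear constraints over the reals arise in the verification of hybrid systems and of numerical software. Solvers for them use algebraic methods~\cite{JM12}, interval methods~\cite{GAC12}, or abstractions that are refined during the search~\cite{CGIRS18,GLM26}. The \ksmt calculus of Brauße, Korovin, Korovina and Müller~\cite{BKKM19} is of the last kind. It searches for a solution of the linear constraints by conflict resolution~\cite{KTV09}, and learns a linear clause whenever a candidate violates a non-linear constraint.

With transcendental functions, satisfiability is undecidable~\cite{Ric68}. Gao, Avigad and Clarke~\cite{GAC12} therefore ask for \emph{$\delta$-complete} procedures, which either refute a bounded formula or satisfy it up to an error $\delta$. The main result of~\cite{BKKM21} is that an extension $\delta$-\ksmt of the calculus is such a procedure.\footnote{Numbers of statements and algorithms, and the correction in Remark~\ref{rem:centre}, refer to the arXiv version of~\cite{BKKM21}. We have not compared the later journal version.} It comes in two variants. \emph{Full-box} linearisations take the size of the excluded region from a uniform modulus of continuity. \emph{Local} linearisations take it from the precision used while evaluating the function at the candidate.

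The proof in~\cite{BKKM21} finds one $\epsilon>0$ such that every linearisation excludes a ball of radius $\epsilon$, and concludes by a packing argument. Most of the work lies in the local variant. There the authors introduce a representation $\xi$ of the reals, and prove that it is equivalent to the Cauchy representation and continuous. They show that the $\xi$-names of a compact set form a closed set and, by Tychonoff's theorem, a compact one. Finally they maximise the precision over this space of names.

In this paper we dispense with these steps and with the common $\epsilon$. Our contributions are the following.
\begin{enumerate}
\item We reduce both variants to one soundness lemma and one termination lemma. The latter contains our only use of compactness, the Heine--Borel theorem in $\mathbb R^d$. The full-box result~\cite[Theorem~3]{BKKM21} is then immediate.
\item We obtain the local result~\cite[Corollary~1]{BKKM21} from the observation that the algorithm uses only names produced by rounding, and that each point has \emph{finitely many} of these. The maximum over a compact space of sequences becomes a maximum of at most $2^d$ integers.
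\item We show that the local linearisation as printed in~\cite{BKKM21} can refute a satisfiable formula. Moving the centre of its box, with the radius unchanged, repairs this. Our termination proof applies to both centres.
\end{enumerate}

The calculus and the algorithms are those of~\cite{BKKM19,BKKM21}, and our soundness lemma condenses the reasoning given there. The termination lemma is a local form of~\cite[Theorem~1]{BKKM21}; similar compactness arguments are classical for cutting-plane methods~\cite{Kel60,BF76}. Replaying a computation at nearby points and passing to a finite cover is the standard way to obtain moduli of continuity, see Ko~\cite[Theorem~2.13]{Ko91}. What we add is the use of the finite count in Lemma~\ref{lem:depth}.

Sections~\ref{sec:prelim}--\ref{sec:delta} give the definitions and the termination lemma. Section~\ref{sec:dksmt} treats soundness and full-box linearisations, and Section~\ref{sec:local} treats local ones.

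\section{Preliminaries}\label{sec:prelim}

We equip $\mathbb R^d$ with the maximum norm $\|\cdot\|$, so the open ball $B(\vec c,r)$ is a box. The closure of $A$ is written $\overline A$, and $\mathbb N$ contains $0$. The Heine--Borel theorem says that every open cover of a closed bounded subset of $\mathbb R^d$ has a finite subcover.

\subsection*{Basic notions of Computable Analysis}

\begin{definition}[\cite{Ko91}]
A \emph{name} of $\vec z\in\mathbb R^d$ is a sequence $\varphi=(\varphi_m)_{m\in\mathbb N}$ in $\mathbb Q^d$ with $\|\varphi_m-\vec z\|\le2^{-m}$ for all $m$. A deterministic oracle machine $M_f$ \emph{computes} a partial function $f:\mathbb R^d\to\mathbb R$ if, on input $p\in\mathbb N$ and with any name $\varphi$ of any $\vec z\in\dom f$ as oracle, it halts with a rational output $M_f^\varphi(p)$ within $2^{-p}$ of $f(\vec z)$.
\end{definition}

The \emph{depth} of a halting computation is the largest index it queries, or $0$ if it makes no query. By determinism, a computation of depth at most $K$ is repeated step by step on every oracle with the same entries $\varphi_0,\dots,\varphi_K$.

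A \emph{uniform modulus of continuity} of $f$ on $D$ is a map $\mu_f:\mathbb N\to\mathbb N$ such that $|f(\vec z)-f(\vec z')|\le2^{-p}$ whenever $\vec z,\vec z'\in D$ and $\|\vec z-\vec z'\|\le2^{-\mu_f(p)}$. The full-box algorithm is supplied with a computable modulus; one exists for every computable $f$ on the compact domains considered below~\cite[Theorem~6.2.7]{Wei00}. The local algorithm needs none.

\section{The \ksmt calculus}\label{sec:ksmt}

\paragraph{Notations.}
A \emph{clause} is a finite disjunction of atoms that compare a rational affine term in $x_1,\dots,x_n$ with $0$ by one of $<,\le,>,\ge,=,\ne$. For a box $E$ with rational corners, $\vec x\notin E$ is a clause. A \emph{non-linear constraint} $P$ has the form $f(\vec x)\diamond0$, where $\diamond$ is one of these predicates, $\vec x=(x_{i_1},\dots,x_{i_d})$, and $f$ is computed by a machine $M_f$. The input is a formula $F=\Lin_0\land\NLin$ in \emph{separated linear form}: $\Lin_0$ is a finite set of clauses and $\NLin$ a finite set of non-linear constraints.

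Let $I_i$ be the set of reals satisfying all clauses of $\Lin_0$ whose only variable is $x_i$, and put $D_P=I_{i_1}\times\dots\times I_{i_d}$. The formula $F$ is a \emph{bounded instance} if $I_1\times\dots\times I_n$ is bounded and $\overline{D_P}\subseteq\dom f$ for each $P\in\NLin$. If some $I_i$ is empty, the linear rules alone refute $F$. We disregard this case, so each $D_P$ is bounded.

An \emph{assignment} $\alpha$ is a list giving rational values to distinct variables. A clause or constraint is \emph{false under $\alpha$} if all its variables are assigned and their values violate it. A set of clauses is false if one of its members is. A \emph{resolvent} of $\Lin$ on $x_i$ at $\alpha$ is a finite set of clauses without $x_i$ that follows from $\Lin$ and is false under $\alpha$. A \emph{linearisation} of $P$ at a point $\vec a$ violating $P$ is a clause over $\vec x$ that fails at $\vec a$ and holds at all solutions of $P$ in $D_P$.\footnote{Definition~2 of~\cite{BKKM21} does not mention the bounds, but the proofs there also check this property only within them. All other points are excluded by $\Lin_0$.}

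\paragraph{Transition rules.}
A \emph{run} starts from the empty assignment and $\Lin=\Lin_0$, and changes the state $(\alpha,\Lin,\NLin)$ as follows. Rules $(A)$, $(R)$ and $(L)$ require that $\Lin$ is not false under $\alpha$.
\begin{description}
\item[$(A)$] Append to $\alpha$ a value for an unassigned variable that does not make $\Lin$ false.
\item[$(R)$] If an unassigned $x_i$ has no such value, add a resolvent on $x_i$ to $\Lin$.
\item[$(B)$] If $\Lin$ is false under $\alpha$, cut $\alpha$ back to its longest prefix under which $\Lin$ is not false, provided there is one.
\item[$(L)$] If $P\in\NLin$ is false under $\alpha$, add a linearisation of $P$ at $\alpha(\vec x)$ to $\Lin$.
\item[\Fsat] If $\alpha$ is total and satisfies $\Lin\land\NLin$, stop with \SAT.
\item[\Funsat] If $\Lin$ is false under the empty assignment, stop with \UNSAT.
\end{description}
Clauses are never removed. In particular $\Lin_0\subseteq\Lin$, so $P$ is linearised only at points of $D_P$.

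\paragraph{Termination.}
A \emph{linear strategy} effectively selects a step $(A)$, $(R)$, $(B)$ or \Funsat{} as long as $\alpha$ is not a total assignment satisfying $\Lin$, and never selects infinitely many such steps in a row. It may be non-deterministic. In~\cite[Remark~1]{BKKM21} this termination property is quoted from the literature on conflict resolution; Appendix~\ref{app} verifies it for the usual strategy. From now on, all runs choose their linear steps by an arbitrary linear strategy.

\subsection{A sufficient termination condition}

\begin{definition}
An open set $U\subseteq\mathbb R^d$ is \emph{single-use} for $P$ in a run if every linearisation of $P$ that the run adds at a point of $U$ fails on all of $U$.
\end{definition}

\begin{lemma}\label{lem:term}
A run on a bounded instance is finite if, for each $P\in\NLin$, every point of $\overline{D_P}$ lies in a single-use set.
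\end{lemma}
\begin{proof}
Once $P$ has been linearised at a point of a single-use set $U$, the set $\Lin$ is false whenever $\alpha(\vec x)\in U$. So $P$ is linearised at most once in $U$. By the Heine--Borel theorem, finitely many single-use sets cover $\overline{D_P}$. Hence $(L)$ is applied finitely often, and only finitely many linear steps can follow its last application.\qed
\end{proof}

\section{$\delta$-decidability}\label{sec:delta}

Fix a rational $\delta>0$. As in~\cite{BKKM21}, it is enough to consider non-linear constraints with $\diamond\in\{>,\ge\}$. Replacing $f$ by $-f$ handles $<$ and $\le$, and an equation is a pair of inequalities. A constraint $f(\vec x)\ne0$ is dropped, since its weakening $f(\vec x)<\delta\lor f(\vec x)>-\delta$ always holds.

\begin{definition}[\cite{GAC12,BKKM21}]
The \emph{$\delta$-weakening} $P_\delta$ of $f(\vec x)\diamond0$ is $f(\vec x)+\delta\diamond0$. Let $\NLin_\delta=\{P_\delta:P\in\NLin\}$ and $F_\delta=\Lin_0\land\NLin_\delta$. A procedure is \emph{$\delta$-complete} if on every bounded instance $F$ it stops with a correct answer \UNSAT or $\delta$-\SAT. Here \UNSAT is correct if $F$ has no real solution, and $\delta$-\SAT is correct if $F_\delta$ has one.
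\end{definition}
Note that the linear clauses are not weakened.

\section{$\delta$-\ksmt}\label{sec:dksmt}

The calculus $\delta$-\ksmt has one further rule.
\begin{description}
\item[{\Fsat[\delta]}] If $\alpha$ is total and satisfies $\Lin\land\NLin_\delta$, stop with $\delta$-\SAT.
\end{description}
The procedure follows the linear strategy, and calls Algorithm~\ref{alg:step} each time $\alpha$ is total and satisfies $\Lin$. A next step is thus available until an answer is given, so only soundness and termination need proof.

The two variants differ in the \emph{evaluator} used for a constraint $P$. Given a rational point $\vec a\in D_P$, an evaluator computes a number $y(\vec a)\in\mathbb Q$ and a rational box $E(\vec a)$. We shall check in both cases that
\begin{equation}\label{eq:E}
\vec a\in E(\vec a)\qquad\text{and}\qquad|f(\vec z)-y(\vec a)|\le\delta/2\quad\text{for all }\vec z\in E(\vec a)\cap D_P.
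\end{equation}

\begin{algorithm}[t]
\caption{The non-linear step in a state $(\alpha,\Lin,\NLin)$, after~\cite[Algorithm~1]{BKKM21}.}\label{alg:step}
\begin{algorithmic}
\For{each constraint $f(\vec x)\diamond0$ of $\NLin$}
  \State $\vec a\gets\alpha(\vec x)$; compute $y(\vec a)$ and $E(\vec a)$
  \If{the test $y(\vec a)+\delta/2\diamond0$ fails}
    \State\Return $(\alpha,\Lin\cup\{\vec x\notin E(\vec a)\},\NLin)$
  \EndIf
\EndFor
\State\Return $\delta$-\SAT
\end{algorithmic}
\end{algorithm}

\subsection{Soundness}

\begin{lemma}\label{lem:sound}
If the evaluators satisfy~\eqref{eq:E}, then Algorithm~\ref{alg:step} performs a step $(L)$ or \Fsat[\delta], and every answer of the procedure is correct.
\end{lemma}
\begin{proof}
By~\eqref{eq:E}, for all $\vec z\in E(\vec a)\cap D_P$,
\[ f(\vec z)\;\le\;y(\vec a)+\delta/2\;\le\;f(\vec a)+\delta. \]
If a test fails, the left inequality shows that $P$ fails throughout $E(\vec a)\cap D_P$, which contains $\vec a$. So the added clause is a linearisation. If all tests succeed, the right inequality shows that $\alpha$ satisfies $\NLin_\delta$. Then \Fsat[\delta] applies, and $\alpha$ solves $F_\delta$ because $\Lin_0\subseteq\Lin$.

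A real solution of $F$ lies within the bounds, so by induction it satisfies every resolvent and every linearisation added. Hence \UNSAT is derived only if there is no solution.\qed
\end{proof}

\subsection{$\delta$-completeness}

For the rest of the paper fix $p\in\mathbb N$ with $2^{-p}\le\delta/4$. Let $\mu_f$ be a computable uniform modulus of continuity of $f$ on $\overline{D_P}$. The \emph{full-box evaluator} of~\cite{BKKM21} runs $M_f$ on the constant name of $\vec a$:
\[ y(\vec a)=M_f^{(\vec a,\vec a,\dots)}(p),\qquad E(\vec a)=B(\vec a,2^{-\mu_f(p)}). \]

\begin{theorem}\label{thm:fb}
With full-box evaluators, $\delta$-\ksmt is $\delta$-complete.
\end{theorem}
\begin{proof}
For $\vec z\in E(\vec a)\cap D_P$, both $f(\vec z)$ and $y(\vec a)$ are within $\delta/4$ of $f(\vec a)$, which gives~\eqref{eq:E}. Every open ball of radius $2^{-\mu_f(p)-1}$ is single-use. Now apply Lemmas~\ref{lem:term} and~\ref{lem:sound}.\qed
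\end{proof}

\section{Local linearisations}\label{sec:local}

We now do without $\mu_f$ and take the radius from the depth of the computation.

\begin{definition}
An \emph{$m$-rounding} of $\vec z\in\mathbb R^d$ is a point of the grid $2^{-m-1}\mathbb Z^d$ at distance at most $2^{-m-2}$ from $\vec z$. A \emph{rounded name} of $\vec z$ is a sequence $\varphi$ in which each $\varphi_m$ is an $m$-rounding of $\vec z$.
\end{definition}
Every point has an $m$-rounding for each $m$, and rounded names are names.

Given $\vec a$, the \emph{local evaluator} rounds $\vec a$ to a nearest point of each grid, breaking ties by any computable rule. This gives a rounded name $\varphi$ of $\vec a$. It runs $M_f^\varphi(p+2)$, records the depth $k=k(\vec a)$, and returns
\[ y(\vec a)=M_f^\varphi(p+2),\qquad E(\vec a)=B(\varphi_k,2^{-k}). \]
This is Algorithm~2 of~\cite{BKKM21} with the box centred at $\varphi_k$ instead of $\vec a$. Remark~\ref{rem:centre} shows that a change is necessary.

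\begin{lemma}\label{lem:encl}
The local evaluator satisfies~\eqref{eq:E}.
\end{lemma}
\begin{proof}
We have $\vec a\in E(\vec a)$ since $\|\vec a-\varphi_k\|\le2^{-k-2}$. Let $\vec z\in E(\vec a)\cap\dom f$. Then $\|\vec z-\varphi_k\|<2^{-k}$, and for $m<k$,
\[ \|\vec z-\varphi_m\|\le\|\vec z-\varphi_k\|+\|\varphi_k-\vec a\|+\|\vec a-\varphi_m\|\le\bigl(\tfrac12+\tfrac18+\tfrac14\bigr)2^{-m}<2^{-m}. \]
So $\varphi_0,\dots,\varphi_k$ extends to a name of $\vec z$, on which the machine again outputs $y(\vec a)$. Therefore $|f(\vec z)-y(\vec a)|\le2^{-p-2}\le\delta/2$.\qed
\end{proof}

For termination, the boxes must not become arbitrarily small as the candidates approach a point.

\begin{lemma}\label{lem:depth}
For every $\vec z\in\overline{D_P}$ there are $K\in\mathbb N$ and $r>0$ such that $k(\vec a)\le K$ for all rational $\vec a\in B(\vec z,r)\cap D_P$.
\end{lemma}
\begin{proof}
A real number $t$ has exactly one $m$-rounding unless $2^{m+2}t$ is an odd integer, in which case it has two. This happens for at most one $m$. Hence $\vec z$ has at most $2^d$ rounded names. As $\vec z\in\dom f$, the machine $M_f$ with input $p+2$ halts on each of them. Let $K$ be the largest of these finitely many depths.

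A bounded set contains only finitely many points of the grid $2^{-m-1}\mathbb Z^d$. So there is $r_m>0$ such that every point of this grid other than the $m$-roundings of $\vec z$ has distance at least $2^{-m-2}+r_m$ from $\vec z$. Put $r=\min\{r_0,\dots,r_K\}$ and let $\|\vec a-\vec z\|<r$. For $m\le K$, each $m$-rounding of $\vec a$ is then an $m$-rounding of $\vec z$. Thus the name used for $\vec a$ agrees up to index $K$ with a rounded name of $\vec z$. The two computations coincide, and $k(\vec a)\le K$.\qed
\end{proof}

\begin{theorem}\label{thm:local}
With local evaluators, $\delta$-\ksmt is $\delta$-complete.
\end{theorem}
\begin{proof}
The answers are correct by Lemmas~\ref{lem:sound} and~\ref{lem:encl}. Given $\vec z\in\overline{D_P}$, take $K$ and $r$ from Lemma~\ref{lem:depth}, and decrease $r$ so that $r\le2^{-K-2}$. For rational $\vec a\in B(\vec z,r)\cap D_P$,
\begin{equation}\label{eq:incl}
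B(\vec z,r)\subseteq B(\vec a,2^{-K-1})\subseteq B(\vec a,2^{-k(\vec a)-1})\subseteq E(\vec a),
\end{equation}
where the last inclusion holds because the centre of $E(\vec a)$ is within $2^{-k(\vec a)-2}$ of $\vec a$. So $B(\vec z,r)$ is single-use, and every run is finite by Lemma~\ref{lem:term}.\qed
\end{proof}

We close with two remarks on the relation to~\cite{BKKM21}. The proofs above do not depend on them.

\begin{remark}\label{rem:centre}
Algorithm~2 of~\cite{BKKM21} excludes $B(\vec a,2^{-k})$. This box also satisfies~\eqref{eq:incl}, so our termination proof applies to it. However, it may contain solutions, contrary to~\cite[Lemma~6]{BKKM21}. Let $\delta=1$ and consider
\[ 0\le x\;\land\;x\le\tfrac{11}{10}\;\land\;f(x)\ge0,\qquad f(x)=\max\{-1,\,20x-21\}, \]
which is solved by $x=\frac{11}{10}$. On input $j$, let $M_f$ query $\varphi_0$. If $\varphi_0=0$, then $|x|\le1$ and the machine outputs the exact value $-1$. Otherwise it outputs $f(\varphi_{j+5})$, with error at most $20\cdot2^{-j-5}\le2^{-j}$. So $M_f$ computes $f$. At the candidate $a=\frac15$ we get $\varphi_0=0$, $k=0$ and $y(a)=-1$, and the test fails. The box $B(\frac15,1)$ contains all of $[0,\frac{11}{10}]$, so excluding it leads to the wrong answer \UNSAT.

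One can keep the centre $\vec a$ by halving the radius. The proof of Theorem~\ref{thm:local} covers this variant too, by~\eqref{eq:incl}.
\end{remark}

\begin{remark}
In~\cite{BKKM21} a linearisation at $\vec a$ is called \emph{$\epsilon$-full} if it fails on $B(\vec a,\epsilon)$. The two theorems about this notion follow from our lemmas. If all but finitely many linearisations of a run are $\epsilon$-full, then from some step on all balls of radius $\epsilon/2$ are single-use, so the run is finite~\cite[Theorem~1]{BKKM21}. Also, finitely many balls from Lemma~\ref{lem:depth} cover the sets $\overline{D_P}$. If $K^*$ is the largest of their bounds $K$, then by~\eqref{eq:incl} all local linearisations in all runs, with either centre, are $2^{-K^*-1}$-full~\cite[Theorem~4]{BKKM21}.
\end{remark}

\section{Conclusion}

We proved $\delta$-completeness of $\delta$-\ksmt with full-box linearisations and with recentred local linearisations, for arbitrary computable functions and arbitrary machines computing them. In both cases each point has a neighbourhood in which a constraint is linearised at most once. For local linearisations this holds because a point has finitely many rounded names, so no topology on names is needed.

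\appendix
\section{Termination of the linear rules}\label{app}

For completeness we prove the fact about linear arithmetic that~\cite{BKKM21} quotes, by the standard argument for conflict resolution (cf.~\cite{KTV09}). Some restriction on resolvents is unavoidable. Given $0\le x_1\le1$, $x_2=0$ and $x_1\le x_2$, one could otherwise assign $2^{-j}$ to $x_1$ and learn $x_1<2^{-j}$ for $j=0,1,2,\dots$

The \emph{level} of an affine term is the largest index of a variable in it, or $0$ for a constant. Scale terms and atoms so that this variable has coefficient $1$. Let $T$ be the least set that contains the terms of $\Lin$ and, with any two terms of the same positive level, their scaled difference. A difference has lower level, so $T$ is finite by downward induction on the level.

\begin{proposition}
Assigning variables in the order $x_1,\dots,x_n$ and using only resolvents with terms in $T$ is a linear strategy.
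\end{proposition}
This includes the arithmetical resolution of~\cite{BKKM19} on the next variable.
\begin{proof}
Linear steps do not change $T$, and there are finitely many clauses over $T$, viewed as sets of atoms. Each step $(R)$ adds a new one, since it makes $\Lin$ false. Steps $(A)$ and $(B)$ never leave $\Lin$ false, so a sequence of them has at most one $(B)$ and at most $n$ steps $(A)$. Hence every sequence of linear steps is finite.

It remains to find a step. If $\Lin$ is false under $\alpha$, then $(B)$ or \Funsat{} applies. Otherwise let $x_i$ be the first unassigned variable, and let $\Lin'$ consist of the clauses of $\Lin$ over $x_1,\dots,x_i$. Its terms of level $i$ have the form $x_i-u$. Whether some real value of $x_i$ satisfies $\Lin'$ depends only on the order of the values of these $u$ and on the signs of the remaining terms of $\Lin'$. It is therefore determined by the signs of the terms in $T$ of level below $i$.

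Under $\alpha$ the values of the $u$ are rational. It suffices to try them, together with one rational from each open interval into which they divide $\mathbb R$. If a trial satisfies $\Lin'$, then $(A)$ applies. If none does, take the clause stating that some term in $T$ of level below $i$ has a different sign than under $\alpha$. It follows from $\Lin'$ and is false under $\alpha$, so $(R)$ applies.\qed
\end{proof}

\end{document}
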